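\documentclass[twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,bm,hyperref}

\newcommand{\wE}{\omega_{E}}
\newcommand{\Uv}{\bm U}
\newcommand{\Vv}{\bm V}
\newcommand{\Wv}{\bm W}
\newcommand{\Kv}{\mathbf K}
\newcommand{\hv}{\mathbf h}
\newcommand{\kv}{\bm k}
\newcommand{\kh}{\hat{\bm k}}
\newcommand{\ks}{\tilde{\bm k}}
\newcommand{\mv}{\bm m}
\newcommand{\mh}{\hat{\bm m}}
\newcommand{\ev}{\bm e}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{An Area Law and a Universal Bound for Gravitational Faraday Rotation\\in the ADM Split of Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational Faraday rotation (GFR) seen by Eulerian observers, known so far as a rate in Kerr spacetime, is obtained for every axisymmetric slicing of an axisymmetric spacetime. In stationary circular spacetimes it accumulates as a line integral in the meridional plane, and in vacuum its holonomy is half of a hyperbolic area. For Kerr-Newman black holes the associated flux has one sign and a total of $2\arctan(a/r_+)+2a\kappa\le\pi/2$. Every closed ray, and every ray that reaches infinity, therefore accumulates less than $90^\circ$ outside the horizon, however many times it winds. The accumulated angle is elementary for rays of zero angular momentum, while for almost all others it cannot be reduced to the elliptic integrals of the motion. Finally, a conjecture of Lusk is proved: a single Eulerian observer can emit and recapture a photon on a closed trajectory. The holonomy so measured is nonzero and is given in closed form.
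\end{abstract}

\maketitle

\section{Introduction}

A rotating mass turns the plane of polarization of passing light \cite{Plebanski}. In the threading split of spacetime, this gravitational Faraday rotation (GFR) is a line integral of the gravitomagnetic field \cite{Fayos,NouriZonoz,FrolovShoom}. Its holonomy on closed Kerr trajectories grows without bound as the path nears the ergosphere \cite{ParvinLusk}.

Lusk \cite{Lusk} recently formulated GFR for the Eulerian observers of the Arnowitt-Deser-Misner (ADM) split. For Kerr spacetime in Boyer-Lindquist coordinates, he found the rate $d\chi/d\lambda=\wE K_{\grave1\grave2}$, with $K_{\grave1\grave2}$ a component of the extrinsic curvature in a frame built from the shift vector. The rate was integrated along two sample rays, and it was conjectured that one Eulerian observer could be present at both ends of a closed trajectory. Salehi and Broderick \cite{Salehi} have since treated polar photon-ring rays in a wider class of metrics. They related the rotation at constant radius to the gradient of frame dragging and showed that it cancels over a polar cycle.

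The present work goes from the rate to the accumulated angle, and from Kerr to general axisymmetric spacetimes. The Eulerian reference frame is first given a coordinate-free definition, which yields a rate formula requiring neither stationarity nor field equations. In stationary circular spacetimes, that rate integrates to a flux through the meridional plane. In vacuum, the flux is half of an area in the hyperbolic plane.

For Kerr-Newman black holes, the flux is shown to have a fixed sign and a finite total. This produces the primary result, a bound on accumulated GFR that is independent of the number of windings and never exceeds $90^\circ$ for closed or escaping rays.

Two further questions are then settled. The accumulated angle is found in elementary form for rays of zero angular momentum, and it is proved that generic rays admit no such form, even when elliptic integrals are allowed. The elementary case is used to prove the single-observer conjecture. Geometric optics is assumed throughout, and all results are analytical.

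\section{The ADM Split with Axial Symmetry}

Let spacetime have a spacelike axial Killing vector $\mv=\partial_\phi$, and set
\begin{equation}
X:=g(\mv,\mv),\qquad \mh:=\mv/\sqrt X .
\end{equation}
Choose any spacelike foliation whose slices are tangent to $\mv$. Its unit normal $\Uv$, the Eulerian 4-velocity, then commutes with $\mv$. The lapse is $\alpha$, the shift is $\bm\beta$, and $\hv$ projects onto a slice. The slice has metric $\gamma$, covariant derivative $\D$, and cross product $\times$. As in Refs.~\cite{Lusk,Gourgoulhon}, the extrinsic curvature acts on spatial vectors by
\begin{equation}\label{Kdef}
\Kv\Vv=-\nabla_{\Vv}\Uv ,
\end{equation}
and $\Kv(\Vv_1,\Vv_2):=\gamma(\Vv_1,\Kv\Vv_2)$.

A ray with affine parameter $\lambda$ has wave vector
\begin{equation}
\kv=\wE(\Uv+\kh),\qquad \ks:=\wE\kh ,
\end{equation}
where $\wE$ is the Eulerian frequency and $\kh$ is a spatial unit vector. Vectors orthogonal to both $\Uv$ and $\kh$ make up the screen. A multiple of $\kv$ is added to the parallel-transported polarization to make it a screen vector, $\bm p$. Then $\nabla_{\kv}\bm p$ is proportional to $\kv$, so
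\begin{equation}\label{pol}
g(\ev,\nabla_{\kv}\bm p)=0
\end{equation}
for every screen vector $\ev$.

\section{Fermi-Walker Transport}

\subsection{Axis-Locked Triads}

A ray passes from one slice to the next, so a reference frame along it needs a rule for carrying axes along $\Uv$. If the axes follow the vorticity of the congruence, Eulerian observers find no GFR at all \cite{Shoom}. The rule behind Ref.~\cite{Lusk} is different. We will see that each observer keeps one axis on $\mh$ and does not rotate about it.

Commutation gives $\nabla_{\Uv}\mv=\nabla_{\mv}\Uv=-\Kv\mv$, so
\begin{equation}
\hv\nabla_{\Uv}\mh=-\Kv\mh+\Kv(\mh,\mh)\,\mh=\Wv\times\mh ,
\end{equation}
where
\begin{equation}\label{W}
\Wv:=-\mh\times\Kv\mh .
\end{equation}
This is the angular velocity of the axis-locked triad relative to gyroscopes. It tends to zero on a regular axis, where $\Kv$ is isotropic in the transverse plane. Removing this rotation defines a metric-compatible derivative of spatial vectors along the ray:
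\begin{equation}\label{Dabs}
\frac{\D\Vv}{d\lambda}:=\hv\nabla_{\kv}\Vv-\wE\,\Wv\times\Vv .
\end{equation}
A screen vector $\ev$ undergoes Eulerian Fermi-Walker (FWE) transport if $\D\ev/d\lambda$ is parallel to $\kh$.

\subsection{Circular Spacetimes}

A stationary axisymmetric spacetime is \emph{circular} if its metric can be written as
\begin{equation}\label{circ}
-\alpha^2dt^2+X(d\phi-\Omega\,dt)^2+\gamma_{rr}dr^2+\gamma_{\theta\theta}d\theta^2 ,
\end{equation}
with coefficients that depend only on $r$ and $\theta$. These two coordinates label the \emph{meridional plane}, and $(r,\theta,\phi)$ is right-handed. Here $\bm\beta=-\Omega\mv$, so $K_{ij}=\D_{(i}\beta_{j)}/\alpha$ becomes
\begin{equation}\label{Kcirc}
\Kv\Vv=-\frac{\Vv(\Omega)\,\mv+\gamma(\mv,\Vv)\,\D\Omega}{2\alpha} .
\end{equation}
It follows that
\begin{equation}\label{Wcirc}
\Wv=\frac{\mv\times\D\Omega}{2\alpha},
\end{equation}
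the familiar rotation of zero-angular-momentum frames relative to gyroscopes \cite{MTW}.

Since $\Uv=(\partial_t+\Omega\mv)/\alpha$, each spatial coordinate vector satisfies
\begin{align}
\hv\nabla_{\Uv}\partial_l&=-\Kv\partial_l+\hv[\Uv,\partial_l]\nonumber\\
&=-\Kv\partial_l-\frac{\Omega_{,l}}{\alpha}\,\mv=\Wv\times\partial_l .
\end{align}
Eq.~\ref{Dabs} therefore reduces to
\begin{equation}
\frac{\D V^i}{d\lambda}=\frac{dV^i}{d\lambda}+{}^{(3)}\Gamma^i{}_{jl}\,\tilde k^jV^l .
\end{equation}
This is Eq.~(39) of Ref.~\cite{Lusk}, so the two definitions of FWE agree.

\section{Rate of GFR}

Let $\{\ev_1,\ev_2,\kh\}$ be a right-handed orthonormal triad whose screen vectors are FWE, and define $\chi$ by
\begin{equation}
\bm p=\ev_1\cos\chi+\ev_2\sin\chi .
\end{equation}
Apply Eq.~\ref{pol} with $\ev=\kh\times\bm p$ and use Eq.~\ref{Dabs}:
\begin{equation}
\frac{d\chi}{d\lambda}=-g(\ev_2,\nabla_{\kv}\ev_1)=-\wE\,\gamma(\Wv,\kh).
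\end{equation}
Substitution of Eq.~\ref{W} gives
\begin{equation}\label{rate}
\boxed{\frac{d\chi}{d\lambda}=\wE\,\Kv(\mh,\kh\times\mh)}\; .
\end{equation}
Only axial symmetry has been used. The spacetime may be dynamical, it may contain matter, and the slices may cross a horizon. From here on, $\chi$ denotes the angle accumulated along a segment of the ray.

To recover the Kerr formula, let $\zeta$ be the angle between $\kh$ and $\mh$. Up to a common sign, the Shift Dyad of Ref.~\cite{Lusk} is
\begin{equation}
\ev_{\grave1}=\frac{\mh-\kh\cos\zeta}{\sin\zeta},\qquad
\ev_{\grave2}=\frac{\kh\times\mh}{\sin\zeta}.
\end{equation}
By Eq.~\ref{Kcirc}, $\Kv\ev_{\grave2}$ is parallel to $\mh$. Hence $K_{\grave1\grave2}=\Kv(\mh,\ev_{\grave2})\sin\zeta=\Kv(\mh,\kh\times\mh)$.

\section{The Area Law}

Introduce the twist 1-form of $\mv$ on a slice \cite{Geroch,Dain},
\begin{equation}
\tau(\Vv):=2\,\Kv(\mv,\Vv\times\mv),
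\end{equation}
so that Eq.~\ref{rate} reads $d\chi/d\lambda=\tau(\ks)/2X$. In terms of the volume form $\epsilon$, we have $\tau=-2\,\iota_{\mv}\iota_{\Kv\mv}\epsilon$. Cartan's formula and the momentum constraint then give
\begin{equation}
d\tau=2\,\D_i(K^{ij}m_j)\,\iota_{\mv}\epsilon=16\pi\,\gamma(\bm j,\mv)\,\iota_{\mv}\epsilon ,
\end{equation}
where $\bm j$ is the momentum density. In vacuum, $\tau=dY$ on a simply connected slice, and $Y$ is the twist potential.

Now specialize to Eq.~\ref{circ}. The form $\tau$ is independent of $t$ and $\phi$ and annihilates $\mv$. The meridional components of $\ks$ are $dr/d\lambda$ and $d\theta/d\lambda$. If $\Gamma$ is the projection of the ray onto the meridional plane, it follows that
\begin{equation}\label{line}
\boxed{\chi=\int_\Gamma\cA ,\qquad \cA:=\frac{\tau}{2X}}\; .
\end{equation}
Eq.~\ref{Wcirc} gives the explicit form
\begin{equation}\label{Aform}
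\cA=\frac{\sqrt X}{2\alpha}\left(\sqrt{\frac{\gamma_{rr}}{\gamma_{\theta\theta}}}\,\Omega_{,\theta}\,dr-\sqrt{\frac{\gamma_{\theta\theta}}{\gamma_{rr}}}\,\Omega_{,r}\,d\theta\right).
\end{equation}

Accumulated GFR thus depends only on the curve $\Gamma$. Any ray that retraces its meridional path accumulates nothing. For polar rays of constant radius, Eq.~\ref{Aform} reproduces the rate and the cancellation of Ref.~\cite{Salehi}.

In vacuum, $\cA=dY/2X$. The pair $(Y,X)$ is the axial Ernst map into the hyperbolic plane with metric $(dX^2+dY^2)/X^2$ \cite{Carter71,Weinstein}. A closed $\Gamma$ that avoids the axis has a closed image there, and Stokes' theorem yields
\begin{equation}\label{area}
\boxed{\chi=\frac12\iint\frac{dY\wedge dX}{X^2}}\; .
\end{equation}
The holonomy is half of the signed hyperbolic area enclosed by the image, counted with multiplicity. Stokes' theorem was applied to the threading rate, which is built on the timelike Killing vector, in Ref.~\cite{NouriZonoz}.

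\section{GFR Flux in Kerr-Newman Spacetime}

\subsection{The GFR 1-Form}

Consider a black hole of mass $M$, spin $a>0$, and charge $q$, with $\sigma^2:=M^2-a^2-q^2\ge0$. The outer horizon is at $r_+=M+\sigma$, and only $r>r_+$ is considered. With $\mu:=\cos\theta$, define
\begin{align}
w&:=r^2+a^2, &\Delta&:=w-2Mr+q^2,\nonumber\\
\Sigma&:=r^2+a^2\mu^2, &A&:=w^2-a^2\Delta(1-\mu^2).
\end{align}
The metric has the form of Eq.~\ref{circ} with $\gamma_{rr}=\Sigma/\Delta$, $\gamma_{\theta\theta}=\Sigma$, and
\begin{equation}
\alpha^2=\frac{\Sigma\Delta}{A},\quad X=\frac{A(1-\mu^2)}{\Sigma},\quad \Omega=\frac{a(w-\Delta)}{A}.
\end{equation}
Two polynomials will recur:
\begin{align}
\Pi&:=2r\Delta-\tfrac12w\Delta_{,r}\nonumber\\
&\phantom{:}=r^3-3Mr^2+(a^2+2q^2)r+Ma^2,\\
N&:=\tfrac12w\Delta_{,r}-r\Delta=Mr^2-q^2r-Ma^2 .
\end{align}
Since $N(M)=M\sigma^2$ and $N_{,r}=w-\Delta>0$ for $r\ge M$, we have $N>M\sigma^2$ outside the horizon.

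Differentiation of $\Omega$ gives
\begin{align}
A^2\Omega_{,r}&=2a(\Sigma\Pi-rA),\nonumber\\
A^2\Omega_{,\mu}&=-2a^3\Delta(w-\Delta)\mu .
\end{align}
Insert these into Eq.~\ref{Aform} and use $A-w\Sigma=a^2(w-\Delta)(1-\mu^2)$. The components of $\cA$ are
\begin{equation}\label{comps}
\cA_r=\frac{a\mu(A-w\Sigma)}{\Sigma A},\qquad
\cA_\mu=-\frac{a(rA-\Sigma\Pi)}{\Sigma A},
\end{equation}
or equivalently
\begin{equation}\label{AKN}
\boxed{\cA=-d\arctan\frac{a\mu}{r}-\frac aA\bigl(w\mu\,dr-\Pi\,d\mu\bigr)}\; .
\end{equation}
This is regular on the axis, the ergosphere, and the horizon. The component $\cA_r$ vanishes at $\mu=0,\pm1$. The component $\cA_\mu$ is even in $\mu$, and it is negative because
\begin{equation}
rA-\Sigma\Pi=r(w-\Delta)\,w+\Sigma N>0 .
\end{equation}

\subsection{Sign of the Flux}

Write $d\cA=f\,dr\wedge d\mu$. From Eq.~\ref{AKN},
\begin{equation}
A^2f/a=(w+\Pi_{,r})A-w\mu A_{,\mu}-\Pi A_{,r}.
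\end{equation}
The right side is linear in $\mu^2$. Evaluate it at $\mu^2=1$ and $\mu^2=0$, using $w+\Pi_{,r}=2\Delta+r\Delta_{,r}$ and $(\Delta_{,r})^2=4(\Delta+\sigma^2)$, to obtain
\begin{align}\label{flux}
f=\frac{2a}{A^2}\Bigl\{&3rwN-a^2\sigma^2w(1-\mu^2)\nonumber\\
&+a^2\Delta(1-\mu^2)(Mr-a^2-q^2)\Bigr\}.
\end{align}
The first two terms have a positive sum, since $3rN>3rM\sigma^2\ge a^2\sigma^2$. The third is nonnegative, since $Mr-a^2-q^2=M(r-M)+\sigma^2$. Therefore
\begin{equation}\label{pos}
f>0\quad\text{for } r>r_+ .
\end{equation}

\subsection{Total Flux}

Let $2\Phi(r)$ be the integral of $\cA$ along a meridian from the north pole to the south pole. Eq.~\ref{AKN} gives
\begin{equation}\label{Phi}
\Phi=-\!\int_0^1\!\cA_\mu\,d\mu=\arctan\frac ar-\frac{\Pi\,\arcsin(a\sqrt\Delta/w)}{\sqrt{\Delta(w^2-a^2\Delta)}} .
\end{equation}
Because $\cA_r$ vanishes at both limits,
\begin{equation}\label{dPhi}
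-\frac{d\Phi}{dr}=\int_0^1 f\,d\mu>0 .
\end{equation}
At large radius, $\Phi=3Ma/r^2+O(r^{-3})$. At the horizon, $\Pi=-\sigma w$. The total flux through the exterior is therefore
\begin{equation}\label{chiH}
\boxed{\chi_H:=2\Phi(r_+)=2\arctan\frac{a}{r_+}+2a\kappa}\; ,
\end{equation}
where $\kappa=\sigma/(r_+^2+a^2)$ is the surface gravity.

Set $a/r_+=\tan(u/2)$ with $0<u\le\pi/2$. Since $2\sigma=r_+-(a^2+q^2)/r_+$,
\begin{equation}
2a\kappa\le\tan\frac u2\,\cos u\le\cos u\le\frac\pi2-u .
\end{equation}
Thus $\chi_H\le\pi/2$, with equality only for extreme Kerr.

The area law explains this value. For Kerr, with $J=Ma$ \cite{Dain},
\begin{equation}
Y=-2J\left[3\mu-\mu^3+\frac{a^2\mu(1-\mu^2)^2}{\Sigma}\right].
\end{equation}
The two half-axes and spatial infinity are sent to the ideal points $Y=\mp4J$ and $\infty$. When $a=M$, the horizon is sent to the geodesic $X^2+Y^2=16J^2$ joining the first two. The ideal triangle with these vertices has area $\pi$.

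\section{Bounds on Accumulated GFR}

Define
\begin{equation}
F:=-\int_0^\mu\cA_\mu\,d\mu ,\qquad b:=\int_0^\mu f\,d\mu .
\end{equation}
Since $f=\cA_{\mu,r}-\cA_{r,\mu}$ and $\cA_r$ vanishes on the equator,
\begin{equation}\label{split}
\cA=-dF-b\,dr .
\end{equation}
Both $F$ and $b$ are odd and increasing in $\mu$. Eqs.~\ref{Phi} and \ref{dPhi} then imply $|F|\le\Phi$ and $|b|\le|d\Phi/dr|$. Integrate Eq.~\ref{split} from radius $r_i$ to radius $r_f$:
\begin{equation}\label{master}
|\chi|\le\Phi(r_i)+\Phi(r_f)+\int_\Gamma|d\Phi| .
\end{equation}
The first two terms can be dropped if $\Gamma$ is closed. The polar motion has disappeared from the estimate, and only the radial turning points need to be counted.

Let a prime denote differentiation in Mino time $s$, with $d\lambda=\Sigma\,ds$. Null geodesics obey \cite{Carter68,Mino}
\begin{align}\label{geo}
r'^2&=\cR:=(\varepsilon w-a\ell)^2-C\Delta,\nonumber\\
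\mu'^2&=\cP:=C(1-\mu^2)-\bigl[\ell-a\varepsilon(1-\mu^2)\bigr]^2 .
\end{align}
Here $\varepsilon$ is the energy, $\ell$ the angular momentum, and $C$ the Carter constant in its nonnegative form.

It is well known that a ray of nonconstant radius has at most one radial turning point outside the horizon. Two would be simple zeros of $\cR$ with $\cR>0$ between them. As $\cR(r_+)\ge0$, a third positive zero would lie below them. This is impossible for $\varepsilon=0$, when $\cR$ is at most quadratic. For $\varepsilon\ne0$ a fourth zero would lie above them, yet the zeros sum to zero because $\cR$ has no cubic term.

Suppose first that the segment contains no outer turning point. This covers every part of every ray that comes from or escapes to infinity. Eq.~\ref{master} becomes
\begin{equation}\label{open}
\boxed{|\chi|\le2\Phi(r_{\min})<\chi_H\le\frac\pi2}\; .
\end{equation}
For a closed trajectory, with either kind of turning point,
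\begin{equation}\label{closed}
\boxed{|\chi|\le2\Phi(r_{\min})-2\Phi(r_{\max})<\frac\pi2}\; .
\end{equation}
These two inequalities are the primary result. They hold for any number of windings, and they contrast with the unbounded threading holonomy of Ref.~\cite{ParvinLusk}. A linear polarization fixes $\chi$ only modulo $\pi$, and the bounds remove that ambiguity.

The remaining segments are open ones with an outer turning point. For these, Eq.~\ref{master} gives $|\chi|<2\chi_H\le\pi$. It is shown below that they can exceed $\pi/2$, so their exclusion from Eq.~\ref{open} is necessary.

The first inequality of Eq.~\ref{open} is an equality for the polar spherical photon orbit, followed from pole to pole. Among general meridional curves, the first inequality of Eq.~\ref{closed} is an equality for two meridians joined along the axis. We do not claim that closed geodesics come close to $\chi_H$.

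\section{Analytical Evaluation}

From here on, $\varepsilon=1$. The polar spherical orbit will be needed twice. The cubic $\Pi$ is positive at $r=0$ and equals $-2M\sigma^2$ at $r=M$, so it has a negative root and a root in $(0,M]$. Its third root, $r_p$, exceeds $r_+$. This is because $\Pi(r_+)<0$ when $\sigma>0$, and $\Pi_{,r}(M)<0$ when $\sigma=0$. Since
\begin{equation}
(w^2/\Delta)_{,r}=2w\Pi/\Delta^2 ,
\end{equation}
the function $w^2/\Delta$ has a unique, nondegenerate minimum $C_p>a^2$ at $r_p$. The orbit has $\ell=0$, $C=C_p$, and $r=r_p$.

\subsection{Elementary Cases}

If $r$ or $\mu$ is constant, Eq.~\ref{AKN} is a rational differential in one variable, and $\chi$ is elementary.

Now take $\ell=0$ and $C>0$. Continue the polar angle smoothly through the axis and call it $\vartheta$, so that $\mu=\cos\vartheta$. Then $r'^2=w^2-C\Delta$ and $\vartheta'^2=C-a^2\sin^2\vartheta$, with
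\begin{equation}
r''=2rw-\tfrac12C\Delta_{,r},\qquad \vartheta''=-a^2\sin\vartheta\cos\vartheta .
\end{equation}
Define $Z:=w\vartheta'+iar'\sin\vartheta$. These four relations give
\begin{equation}
|Z|^2=CA,\qquad \operatorname{Im}(\bar ZZ')=aC\,(w\mu r'-\Pi\mu').
\end{equation}
Their ratio is $(\arg Z)'$, so Eq.~\ref{AKN} integrates to
\begin{equation}\label{polar}
\boxed{\chi=-\Bigl[\arg\bigl\{(r+ia\mu)Z\bigr\}\Bigr]_i^f}\; .
\end{equation}

For these rays $\ks$ is meridional, so $\mh$ lies in the screen and $\D\mh/d\lambda=\D_{\ks}\mh=0$. The axial direction, continued through the poles, is therefore itself an FWE vector. Eq.~\ref{polar} is thus the rotation relative to that direction, which the Walker-Penrose constant also determines \cite{WalkerPenrose}. A related closed form in Carter's frame is given in Ref.~\cite{Farooqui}.

As an application, take extreme Kerr with $M=a=1$ and $C$ slightly above $C_p$. Consider the ray that rises from the horizon and falls back. Its total advance in $\vartheta$ is continuous in $C$ and diverges as $C\to C_p$. Its ends can therefore be placed at $\vartheta=\delta$ and $\vartheta=\pi-\delta$ modulo $2\pi$. At those ends $r'=\pm w$, and
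\begin{equation}
\chi=2\arctan(\cos\delta)+2\arcsin\bigl(\sin\delta/\sqrt C\bigr).
\end{equation}
This exceeds $\pi/2$ for small $\delta>0$, as anticipated above.

\subsection{Generic Rays}

Call a ray \emph{generic} if $\ell\neq0$, the quartics $\cR$ and $\cP$ have simple roots, and the elliptic functions $r(s)$ and $\mu(s)$ are algebraically independent over $\mathbb C$.

Almost all values of $(\ell,C)$ are generic. Algebraically dependent elliptic functions have commensurable period lattices. The invariants $j_r$ and $j_\mu$ of the two quartics then satisfy one of countably many modular equations, each monic in $j_r$ \cite{Lang}. None of these holds identically. Indeed, at $(\ell,C)=(0,C_p)$ the quartic $\cR$ has a double root and no triple root, while $\cP$ has four simple roots. Near that point $j_r$ diverges and $j_\mu$ stays bounded. Both are rational in $(\ell,C)$, so the exceptions lie on countably many algebraic curves.

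Let $\mathbb F_0:=\mathbb C(r,r',\mu,\mu')$. Form $\mathbb F$ by adjoining any finite set of integrals whose derivatives lie in $\mathbb C(r,r')$ or $\mathbb C(\mu,\mu')$. This allows for $s$, $t$, $\phi$, and all radial and polar elliptic integrals of the three kinds. We will now show that \emph{along a generic ray, $\chi(s)$ cannot be built from $\mathbb F$ by finitely many algebraic operations, exponentials, and logarithms.}

By Eq.~\ref{AKN}, it is enough to consider the integral of
\begin{equation}
B:=a\,(w\mu r'-\Pi\mu')/A .
\end{equation}
If that integral were of the stated kind, Liouville's theorem \cite{Rosenlicht} would supply $v,u_k\in\mathbb F$ and constants $c_k$ such that
\begin{equation}\label{liouville}
B=v'+\sum_k c_k\,\frac{u_k'}{u_k}.
\end{equation}
The obstruction is the residue of $B$ along $A=0$.

The field $\mathbb F_0$ is the function field of the smooth affine surface defined by Eqs.~\ref{geo}, on which $d/ds$ is a polynomial vector field. Neither $r$ nor $\mu$ is constant on any irreducible component of the curve $A=0$, since $w$ and $\Delta$ share no zero and $A$ is monic in $r$. On that curve $a^2(1-\mu^2)=w^2/\Delta$, so
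\begin{equation}
A'=2\,(w\Pi r'+a^2\Delta^2\mu\mu')/\Delta .
\end{equation}
The residue, which is the restriction of $AB/A'$, is
\begin{equation}\label{rho}
\rho=\frac{a\Delta\,(w\mu r'-\Pi\mu')}{2\,(w\Pi r'+a^2\Delta^2\mu\mu')}.
\end{equation}

Every component contains a point with $r=ia$. There $w=0$, $\mu^2=1$, $\Pi=2r\Delta\ne0$, and $\mu'^2=-\ell^2\ne0$. Hence $A'\neq0$ and $\rho=-r/(a\mu)=\pm i$. At large $r$, the curve has a branch on which
\begin{equation}
a\mu\sim ir,\qquad r'\sim r^2,\qquad a\mu'\sim-ir^2 ,
\end{equation}
and along it Eq.~\ref{rho} tends to $i/2$. Let $\mathcal Z$ be the component containing this branch. Then $\rho$ is not constant on $\mathcal Z$.

Each nonzero element of $\mathbb F_0$ has an order of vanishing along $\mathcal Z$. Because $A'$ does not vanish identically there, $A$ has order one. The adjoined integrals may be taken to be algebraically independent over $\mathbb F_0$. One that is algebraic over the field generated before it differs from its normalized trace by a constant, and so already lies in that field. Extend the order to $\mathbb F$ by assigning to a polynomial in the integrals the least order of its coefficients.

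The derivatives of the integrals have nonnegative order, since $r$ and $\mu$ are not constant on $\mathcal Z$. Differentiation therefore preserves nonnegative order. Writing an element of order $n$ as $u=A^nu_0$, we find
\begin{equation}
u'/u=nA'/A+(\text{terms of order}\ge0).
\end{equation}
If $v$ had negative order, $v'$ would have order at most $-2$, and nothing else in Eq.~\ref{liouville} could balance it. So $v'$ has nonnegative order. Multiply Eq.~\ref{liouville} by $A/A'$ and discard terms of positive order:
\begin{equation}
\rho=\sum_kc_k\operatorname{ord}u_k\quad\text{on }\mathcal Z .
\end{equation}
The right side is constant. This contradiction establishes the claim.

\section{Single-Observer Measurement}

The conjecture of Ref.~\cite{Lusk} asks for a closed photon trajectory whose duration matches a whole number of revolutions of the Eulerian observer at its base point. We will show that \emph{every rotating Kerr-Newman black hole has infinitely many such trajectories, each with nonzero holonomy.}

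Take $\ell=0$ and $\vartheta'>0$. The remaining equations of motion are
\begin{equation}
\phi'=\nu(r):=\frac{a(w-\Delta)}{\Delta},\qquad t'=\frac{w^2}{\Delta}-a^2\sin^2\vartheta .
\end{equation}
The function $\nu$ is decreasing, since $\nu_{,r}=-2aN/\Delta^2$, and its integral diverges at $r_+$. Let $T(C)$ be the Mino time in which $\vartheta$ advances by $2\pi$. It is smooth and positive near $C_p$.

For $C>C_p$, consider the ray with an outer turning point $r_a(C)<r_p$ at $s=0$. The segment $|s|\le nT/2$, for integer $n$, begins and ends at the same radius $r_0$ and the same polar angle $\theta_0$. The angle $\theta_0$ can be chosen freely.

The Mino time from $r_a$ to the horizon grows like $\log[1/(C-C_p)]$, because the minimum of $w^2/\Delta$ is nondegenerate. For large $n$, there is thus a least value $C_n>C_p$ at which this time equals $nT/2$, and $C_n-C_p$ is exponentially small in $n$. As $C$ runs over $[C_p,C_n)$, the radius $r_0$ passes continuously from $r_p$ toward $r_+$.

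First close the trajectory in azimuth. The advance in $\phi$ is continuous in $C$, is independent of $\theta_0$, and equals
\begin{equation}\label{dphi}
\delta\phi=nT\nu(r_p)+2\int_{r_0}^{r_a}\frac{\nu-\nu(r_p)}{\sqrt{\cR}}\,dr .
\end{equation}
The variation of the first term over $[C_p,C_n)$ tends to zero as $n\to\infty$. The second term vanishes at $C_p$. Fix $r_+<r_1<r_2<r_p$, independent of $n$, such that
\begin{equation}
2\int_{r_1}^{r_2}\frac{\nu-\nu(r_p)}{w}\,dr>3\pi .
\end{equation}
For large $n$ we have $r_a>r_2$, and $\sqrt{\cR}\le w$ always holds. By the time $r_0$ first reaches $r_1$, then, $\delta\phi$ has grown by more than $2\pi$. Some $C>C_p$ therefore makes $\delta\phi$ a multiple of $2\pi$, with $r_1\le r_0<r_a$. This trajectory is closed for every $\theta_0$.

Next synchronize the observer. The segment covers whole polar periods, so its duration $\delta t$ is also independent of $\theta_0$. It satisfies
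\begin{equation}
\delta t\ge nT\,(C_p-a^2),
\end{equation}
which is unbounded in $n$. The observer's angular velocity,
\begin{equation}
\Omega(r_0,\theta_0)=\frac{a(w-\Delta)}{w^2-a^2\Delta\sin^2\theta_0}\bigg|_{r_0},
\end{equation}
is strictly increasing for $0<\theta_0<\pi/2$. Its spread over this range has a positive lower bound for $r_0\in[r_1,r_p]$. For every large $n$, some $\theta_0\in(0,\pi/2)$ therefore makes $\Omega\,\delta t$ a multiple of $2\pi$. Observer and photon then return to the emission point together.

Along this ray $\operatorname{Re}Z>0$, and the final value of $Z$ is the conjugate of the initial one. Eq.~\ref{polar} gives the holonomy
\begin{equation}\label{single}
\boxed{\chi=2\arctan\frac{a\sin\theta_0\sqrt{\cR(r_0)}}{(r_0^2+a^2)\sqrt{C-a^2\sin^2\theta_0}}}\; ,
\end{equation}
which is positive because $r_0<r_a$.

No spotters along the path are needed to measure this angle. Since $\mh$ is an FWE vector, the observer emits light polarized along the axial direction and finds it tilted from that same direction by $\chi$ on its return.

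\section{Conclusions}

Eulerian GFR is the rotation of polarization relative to triads locked to the axial Killing vector. Its rate, Eq.~\ref{rate}, is a single component of the extrinsic curvature in any axisymmetric ADM split. In stationary circular spacetimes the accumulated angle depends only on the meridional path, and in vacuum the holonomy is half of a hyperbolic area.

Around a Kerr-Newman black hole, the corresponding flux has one sign and a total fixed by $a/r_+$ and $a\kappa$. Closed rays and rays that reach infinity are consequently limited to less than $90^\circ$ of rotation. The best constant for closed geodesics has not been determined here.

Generic rays admit no formula for the accumulated angle in terms of elementary functions and the elliptic integrals of their motion. Rays of zero angular momentum do, and among them are closed trajectories on which one Eulerian observer can measure a nonzero holonomy and compare it with Eq.~\ref{single}.

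\end{document}
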